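\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\breve{\mathcal I}}
\newcommand{\CO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tW}{\tilde W}
\newcommand{\de}{\mathrm{def}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
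\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite Coxeter parts and dominant displacements]{Affine Deligne--Lusztig varieties with finite Coxeter parts via dominant displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He, Nie and Yu on the affine Deligne--Lusztig varieties $X_w(b)$ attached to elements $w$ whose finite part is a partial $\s$-Coxeter element. Cordiality, the nonemptiness pattern and the description of $X_w(b)$ as an iterated fibration all come out of one induction. We steer the Deligne--Lusztig reduction with a point of the apartment whose displacement vector is dominant. At each step, one coordinate of the Newton point of $b$ decides which of the two pieces is nonempty. The argument is uniform in the group, and its combinatorial part uses only elementary alcove geometry.
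\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Affine Deligne--Lusztig varieties}
Let $\bG$ be a quasi-split connected reductive group over a non-archimedean local field $F$. To an element $w$ of the Iwahori--Weyl group $\tW$ and an element $b\in\bG(\breve F)$, Rapoport \cite{Ra} attached a subscheme $X_w(b)$ of the affine flag variety. It carries an action of the $\s$-centralizer $\bJ_b(F)$.

The basic tool for studying it is the reduction method of Deligne and Lusztig \cite{DL}, adapted to the affine setting in \cite{GH} and \cite{He14}. One reduction step cuts $X_w(b)$ into an open and a closed piece, each fibered over the variety of a shorter element. In general many pieces survive the repeated cutting, and it is hard to say which ones.

\subsection{Main result}
He, Nie and Yu found a large family of elements for which a single piece survives. The purpose of this paper is to give a simpler proof of their theorem.

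\begin{theorem}[He--Nie--Yu \cite{HNY}; see Theorem~\ref{main}]
Suppose that the finite part $\eta_\s(w)$ of $w\in\tW$ is a partial $\s$-Coxeter element. Then
\begin{enumerate}
\item $w$ is cordial;
\item the nonemptiness of $X_w(b)$ is decided by a Hodge--Newton condition on $b$;
\item a nonempty $X_w(b)$ has the form $\bJ_b(F)\times^PY$, where $P$ is a parahoric subgroup and $Y$ is built from a classical Deligne--Lusztig variety of Coxeter type by successive $\BA^1$- and $\BG_m$-bundles.
\end{enumerate}
\end{theorem}

The proof in \cite{HNY} uses the saturation theorem for cordial elements \cite{MV}, class polynomials, and the solution of the Chen--Zhu conjecture. It reduces part (3) to a polynomial identity, which is checked type by type, with a computer in type $E$. Lim \cite{Lim} and Nie \cite{Nie} later gave uniform proofs of that identity.

The closest earlier work is that of Schremmer, Shimada and Yu \cite{SSY}. They prove the corresponding result for the larger class of elements of positive Coxeter type, which is stable under reduction, by induction on the length. Their proof rests on explicit descriptions of the smallest and the largest class $[b]$ with $X_w(b)\ne\emptyset$, the latter through the quantum Bruhat graph. It also rests on the theorem of He and Nie \cite{HN} on minimal length elements, which supplies the reduction steps. Nie, Schremmer and Yu \cite{NSY} have since shown that the fibrations are trivial.

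The proof below uses none of these results, and no a priori bound on $\dim X_w(b)$. Its inputs are Kottwitz's description of the $\s$-conjugacy classes and their centralizers, the single reduction step (Proposition~\ref{DL}), and a consequence of Lang's theorem for straight elements (Proposition~\ref{base}). These are common to all the proofs.

\subsection{Strategy}
We write $w\s$ as a conjugate of an affine map $\gamma=t^\lambda\s c$, where $c$ is a partial $\s$-Coxeter element, and we record the conjugating element as an alcove $A$. The new ingredient is a point $o$ in the closure of $A$ whose displacement $\gamma(o)-o$ is dominant. We call it an \emph{anchor}. For the elements in the theorem, the origin is an anchor.

The anchor does two jobs. First, it finds the reduction steps. We move it so as to make its displacement smaller, and the alcove follows (\S\ref{sec:move}). Either the alcove crosses a wall where the length drops, or the displacement becomes the Newton point of $\gamma$. In the second case, a count of the walls through $o$ shows that we have reached a variety of Coxeter type (\S\ref{sec:end}).

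Second, the displacement of an anchor bounds the relevant Newton points from above. At a wall where the length drops, this gives an inequality $h(\nu_b)\ge m+1$ for one coordinate $h$ and one integer $m$. The open piece accounts for the classes with $h(\nu_b)=m+1$, and the closed piece for those with $h(\nu_b)>m+1$. So each class appears in exactly one piece (\S\ref{sec:proof}).

Several ideas are borrowed. Our positivity condition on alcoves is Schremmer's length positivity \cite{Sch}. The plan of an induction on length positive Coxeter data, in which the open piece loses one letter of $c$, comes from \cite{SSY}. Moving a point so as to reduce its displacement, and factoring the final element through a straight one, go back to \cite{HN}. Formula \eqref{eq:h} also occurs in \cite{Nie}, and the alternative between equality and strict inequality has counterparts in \cite{Lim} and \cite{Nie}.

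We prove the main theorem of \cite{HNY} in its full generality, and we also recover the number of fibers of each kind. We do not treat all elements of positive Coxeter type. Nor do we reprove the supplementary remark in \cite{HNY} that $P$ is very special in certain cases.

\section{Preliminaries}

\subsection{Reductive groups and alcoves}\label{sec:alcove}
Let $\BF_q$ be the residue field of $F$, let $\breve F$ be the completed maximal unramified extension, and let $\s$ be the Frobenius. Fix a maximal $\breve F$-split torus $S$ that is defined over $F$ and contains a maximal $F$-split torus, and let $T$ be its centralizer. Fix a $\s$-stable alcove $\fa$ in the apartment of $S$, with Iwahori subgroup $\CI$, and a $\s$-stable special vertex of $\fa$. Then
$$\tW=X_*(T)_{\Gamma_0}\rtimes W\ \supseteq\ W_a=\BZ\Phi^\vee\rtimes W,$$
where $\Gamma_0$ is the inertia group and $\Phi$ is the \'echelonnage root system. Let $\BS\subset\tilde\BS$ index the simple reflections of $W$ and of $W_a$. For $i\in\BS$ we have the simple root $\alpha_i$, the fundamental weight $\omega_i$ and the fundamental coweight $\omega_i^\vee$. Put $\rho=\sum_i\omega_i$.

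Let $V=\BR\Phi^\vee$, viewed as the quotient of $X_*(T)_{\Gamma_0}\otimes\BR$ by its central part. For $v\in V$, put $I(v)=\{i\in\BS;\<v,\alpha_i\>=0\}$ and let $v^\diamond$ be the $\s$-average of $v$. The group $\tW\rtimes\<\s\>$ acts on $V$ by affine maps. We normalize the action so that $\s$ is linear, $t^\lambda$ is the translation by $\lambda$, and $\fa$ is the dominant alcove at the origin. For an affine map $\gamma$, we write $\fix(\gamma)$ for the dimension of the fixed space of its linear part.

A \emph{wall} is a hyperplane $H=\{v;\<v,\alpha\>=k\}$ with $\alpha\in\Phi^+$ and $k\in\BZ$. We call $\alpha$ the root of $H$ and write $s_H$ for the reflection in $H$. An alcove is \emph{above} $H$ if $\<\cdot,\alpha\> >k$ on it, and \emph{below} $H$ otherwise.

Write $A\preceq B$ if no wall has $A$ above it and $B$ below it. This relation is transitive. As in \cite{Lu80}, let $D(A,B)$ be the number of walls separating $A$ from $B$, where a wall is counted with sign $+$ if $B$ is above it and with sign $-$ otherwise. Then $D(A,B)+D(B,C)=D(A,C)$. If $A\preceq B$, then $D(A,B)$ is the number of separating walls. We shall use the following remark twice.

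\smallskip
(a) \emph{Let $p\in\bar A$ and $p'\in\bar B$, with $p'-p$ dominant. A wall that has $A$ above it and $B$ below it contains both $p$ and $p'$.}
\smallskip

\noindent Indeed, for such a wall $\<p,\alpha\>\ge k\ge\<p',\alpha\>\ge\<p,\alpha\>$.

\subsection{The $\s$-conjugacy classes}
Let $B(\bG)$ be the set of $\s$-conjugacy classes of $\bG(\breve F)$. By \cite{Ko85,Ko97}, a class $[b]$ is determined by $\kappa(b)\in(\tW/W_a)_\s$ and its Newton point $\nu_b$, which is dominant and $\s$-invariant. Every class contains a lift $\dot w$ of some $w=t^\lambda y\in\tW$; see \cite[Theorem 3.7]{He14}. The Newton point of $\dot w$ is the dominant $W$-conjugate of the $y\s$-average $\nu_w$ of $\lambda$.

We fix a dominant $\mu\in X_*(T)_{\Gamma_0}$ for the whole paper, and we only meet classes with $\kappa(b)=\kappa(t^\mu)$. Their Newton points have a common central part, so we may regard them as vectors in $V$. The letter $\CO$ always denotes a $\s$-orbit in $\BS$. Put
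$$\omega_\CO=\sum_{i\in\CO}\omega_i,\qquad h_\CO(v)=\<\mu-v,\omega_\CO\>\quad(v\in V).$$
Then $h_\CO(v)=h_\CO(v^\diamond)$. For $\s$-invariant vectors, $v\le v'$ in the dominance order if and only if $h_\CO(v)\ge h_\CO(v')$ for all $\CO$. The next lemma is well known (cf.\ \cite{Chai}).

\begin{lemma}\label{newton}\leavevmode
\begin{enumerate}
\item If $\kappa(b)=\kappa(t^\mu)$ and $\CO\not\subseteq I(\nu_b)$, then $h_\CO(\nu_b)\in\BZ$.
\item Let $v,v'$ be dominant and $\s$-invariant. If $h_\CO(v)\ge h_\CO(v')$ for all $\CO\not\subseteq I(v)$, then $v\le v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $[b]$ by $w=t^\lambda y$ with $\nu_w=\nu_b$. Both $y\s$ and $\s$ fix $\nu_b$, so $y\in W_{I(\nu_b)}$. Hence $y\s$ fixes $\omega_\CO$, and $h_\CO(\nu_b)=\<\mu-\lambda,\omega_\CO\>$. This is an integer because $\mu-\lambda\in\BZ\Phi^\vee+(1-\s)X_*(T)_{\Gamma_0}$.

(2) Write $v'-v=v_+-v_-$, where $v_\pm$ are nonnegative combinations of disjoint sets of simple coroots. By assumption $v_-$ is supported on $I(v)$. For a $W$-invariant inner product we have $(v_+-v_-,v_-)=(v',v_-)\ge0$ and $(v_+,v_-)\le0$. So $v_-=0$.
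\end{proof}

\subsection{Deligne--Lusztig reduction}
Recall that
$$X_w(b)=\{g\CI\in\bG(\breve F)/\CI;\ g^{-1}b\s(g)\in\CI\dot w\CI\}.$$
Let $B(\bG)_w$ be the set of classes $[b]$ with $X_w(b)\neq\emptyset$. Its unique maximal element, the generic class of $\CI\dot w\CI$, is denoted by $[b_w]$.

As in \cite{HNY}, we work up to $\bJ_b(F)$-equivariant universal homeomorphism, written $\cong$. In mixed characteristic all schemes, including $\BA^1$ and $\BG_m$, are replaced by their perfections. A \emph{bundle} is a morphism that is a Zariski-locally trivial fibration up to universal homeomorphism. An \emph{iterated fibration} is a composite of $\BA^1$-bundles and $\BG_m$-bundles.

\begin{proposition}[{\cite[Corollary 2.5.3]{GH}, \cite[Proposition 3.3.1]{HZZ}}]\label{DL}
Let $w\in\tW$ and let $s$ be a simple reflection of $W_a$.
\begin{enumerate}
\item If $\ell(sw\s(s))=\ell(w)$, then $X_w(b)\cong X_{sw\s(s)}(b)$.
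\item If $\ell(sw\s(s))=\ell(w)-2$, then $X_w(b)$ is the disjoint union of an open piece, which is a $\BG_m$-bundle over $X_{sw}(b)$, and a closed piece, which is an $\BA^1$-bundle over $X_{sw\s(s)}(b)$. The pieces are $\bJ_b(F)$-stable and the bundle maps are equivariant.
\end{enumerate}
\end{proposition}

\subsection{Straight elements}
An element $\tau\in\tW$ is \emph{$\s$-straight} if $\ell(\tau)=\<\nu_{\dot\tau},2\rho\>$.

\begin{proposition}[{\cite[Lemma 3.2, Theorem 3.5 and the proof of Theorem 4.8]{He14}}]\label{base}
Let $\tau$ be $\s$-straight and put $b=\dot\tau$. Let $K\subset\tilde\BS$ be stable under $\Ad(\tau)\circ\s$, with $W_K$ finite and $\tau$ of minimal length in $W_K\tau$. Let $\breve P_K$ be the parahoric subgroup of type $K$, and let $\bH$ be its reductive quotient, with Frobenius $\Ad(b)\circ\s$. For $u\in W_K$,
$$B(\bG)_{u\tau}=\{[b]\}\qquad\text{and}\qquad X_{u\tau}(b)\cong\bJ_b(F)\times^PX.$$
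Here $P=\bJ_b(F)\cap\breve P_K$ is a parahoric subgroup of $\bJ_b(F)$ with reductive quotient $\bH(\BF_q)$, and $X$ is the classical Deligne--Lusztig variety of $\bH$ attached to $u$, of dimension $\ell(u)$.
\end{proposition}

The underlying reason, valid for any $F$, is that $\breve P_K\,b\,\s(\breve P_K)$ is a single $\s$-conjugacy class under $\breve P_K$, by Lang's theorem. The variety $X$ is \emph{of Coxeter type} if $u$ is a product of simple reflections with exactly one factor from each $\Ad(\tau)\circ\s$-orbit of $K$. It is then irreducible.

The \emph{defect} of $b$ is $\de(b)=\rank_F\bG-\rank_F\bJ_b$. For $\s$-straight $\tau$ we have the standard formula (cf.\ \cite[\S1.9]{Ko06})
\begin{equation}\label{eq:def}
\de(\dot\tau)=\fix(\s)-\fix(\tau\s).
\end{equation}
Indeed, over $\breve F$ the group $\bJ_{\dot\tau}$ is the Levi subgroup centralizing $\nu_\tau$, with Frobenius $\Ad(\dot\tau)\circ\s$. This Frobenius preserves $S$. Since $\tau$ is straight, it also preserves the alcove of the Levi subgroup that contains $\fa$. So $S$ contains a maximal $F$-split torus of $\bJ_{\dot\tau}$; see \cite[\S1.10]{Tits}.

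\subsection{Statement of the main result}
Each $w\in Wt^\mu W$ is uniquely of the form $xt^\mu y$, where $x,y\in W$ and $t^\mu y$ has minimal length in $Wt^\mu y$. The last condition says that the alcove $t^\mu y\fa$ lies in the dominant chamber. The \emph{finite part} of $w$ is $\eta_\s(w)=\s^{-1}(y)x$. Put
$$d_w(b)=\tfrac12\bigl(\ell(w)+\ell(\eta_\s(w))-\de(b)-\<\nu_b,2\rho\>\bigr).$$
Following \cite{MV}, we call $w$ \emph{cordial} if $\dim X_w(b_w)=d_w(b_w)$.

A \emph{partial $\s$-Coxeter element} $c\in W$ is a product of simple reflections from pairwise distinct $\s$-orbits. The union of these orbits is $\supp_\s(c)$.

Let $B(\bG,\mu)$ be the set of $[b]$ with $\kappa(b)=\kappa(t^\mu)$ and $\nu_b\le\mu^\diamond$. For such a class, let $J(b)$ be the union of the orbits $\CO$ with $h_\CO(\nu_b)>0$. Equivalently, $\mu^\diamond-\nu_b\in\sum_{j\in J(b)}\BR_{>0}\alpha_j^\vee$. The set of \emph{Hodge--Newton $J$-irreducible} classes is
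$$B(\bG,\mu)_{J\text{-}\irr}=\{[b]\in B(\bG,\mu);\ J(b)=J\}.$$
Let $[J_1,J_2]_\mu$ be the set of $\s$-stable $J$ with $J_1\subseteq J\subseteq J_2$ such that $\mu$ is non-central on each $\s$-orbit of connected components of $J$. Finally, put $J(w)=\supp_\s(\eta_\s(w))$ and $J_0(w)=J(b_w)$.

\begin{theorem}[\cite{HNY}]\label{main}
Let $w\in Wt^\mu W$ and suppose that $\eta_\s(w)$ is a partial $\s$-Coxeter element.
\begin{enumerate}
\item We have $\dim X_w(b)=d_w(b)$ for all $[b]\in B(\bG)_w$. In particular, $w$ is cordial.
\item We have $B(\bG)_w=\bigsqcup_{J\in[J_0(w),J(w)]_\mu}B(\bG,\mu)_{J\text{-}\irr}$.
\item Let $[b]\in B(\bG)_w$. There is a parahoric subgroup $P$ of $\bJ_b(F)$, with reductive quotient $\bH(\BF_q)$, and an iterated fibration $Y$ over a classical Deligne--Lusztig variety of Coxeter type for $\bH$, such that $X_w(b)\cong\bJ_b(F)\times^PY$.
\end{enumerate}
\end{theorem}

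Since $Y$ is irreducible, the irreducible components of $X_w(b)$ form a single $\bJ_b(F)$-orbit. In \S\ref{sec:pairs} we restate the theorem in a form suited to induction. The proof is completed in \S\ref{sec:proof}.

\section{Good pairs and wall crossing}\label{sec:pairs}

\subsection{Partial Coxeter elements}\label{sec:cox}
Let $c$ be a partial $\s$-Coxeter element. We name the elements of its support $1,\dots,n\in\BS$ in such a way that $c=s_n\cdots s_1$. Put
$$g=\s c,\qquad J=\supp_\s(c),\qquad \beta_k=s_1\cdots s_{k-1}(\alpha_k)\quad(1\le k\le n).$$
The $\beta_k$ are the positive roots that $g$ makes negative. They form a basis of the span of $\alpha_1,\dots,\alpha_n$. The element $cs_{\beta_k}$ is obtained from $c$ by deleting the letter $s_k$.

Put $\beta_\CO=\beta_k$ if $\CO$ contains $k\in\{1,\dots,n\}$, and $\beta_\CO=0$ if $\CO\not\subseteq J$. Then $g^{-1}\omega_\CO=s_1\cdots s_n\omega_\CO=\omega_\CO-\beta_\CO$. In other words,
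\begin{equation}\label{eq:beta}
\<p-gp,\omega_\CO\>=\<p,\beta_\CO\>\qquad(p\in V).
\end{equation}
We need two kinds of vectors on which $g$ acts simply.

\smallskip
(a) \emph{If $j\in\BS-\{1,\dots,n\}$, then $g\omega_j^\vee=\omega_{\s(j)}^\vee$, and all $\beta_k$ vanish on $\omega_j^\vee$.}

\smallskip
(b) \emph{For $1\le k\le n$, let $d_k=\omega_k^\vee+\sum_{k<j\le n}\<\alpha_k^\vee,\alpha_j\>\omega_j^\vee$. Then $cd_k=d_k-\alpha_k^\vee$, and}
$$\<d_k,\alpha_j\>\le0\ \ (j\ne k),\qquad\<gd_k,\alpha_j\>\ge0\ \ (j\neq\s(k)).$$
\emph{Moreover, $\<d_k,\beta_k\>=1$ and $\<d_k,\beta_l\>=0$ for $l\ne k$.}
\smallskip

Statement (a) is clear. For (b), note that $s_1,\dots,s_{k-1}$ fix $d_k$, that $s_kd_k=d_k-\alpha_k^\vee$, and that $s_{k+1},\dots,s_n$ fix $d_k-\alpha_k^\vee$. For $j\neq k$, the number $\<d_k,\alpha_j\>$ is either $0$ or $\<\alpha_k^\vee,\alpha_j\>\le0$. This gives both inequalities. The last assertion follows from \eqref{eq:beta}.

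\smallskip
(c) \emph{We have $\fix(\s c)=\fix(\s)-\ell(c)$.}
\smallskip

Indeed, (a) omits at most one $j$ from each orbit, so the image of $1-g$ contains $(1-\s)V$. The $\omega_\CO$ are coordinates on $V/(1-\s)V$. By \eqref{eq:beta}, the image of $1-g$ in this quotient has dimension $n$.

\subsection{Good pairs}
A \emph{pair} $(\gamma,A)$ consists of an alcove $A$ and an element
$$\gamma=t^\lambda\s c\in\tW\s,$$
where $\lambda\in\mu+\BZ\Phi^\vee$ and $c$ is a partial $\s$-Coxeter element. We use the notation of \S\ref{sec:cox} for $c$. Write $A=z\fa$ with $z\in W_a$, and define $w(\gamma,A)\in W_at^\mu$ by
$$w(\gamma,A)\,\s=z^{-1}\gamma z.$$
Its length is the number of walls separating $A$ from $\gamma A$.

Let $\delta(p)=\gamma(p)-p$ be the displacement of $p\in V$. The pair is \emph{positive} if $A\preceq\gamma A$. An \emph{anchor} is a point $o\in\bar A$ such that $\delta(o)$ is dominant. The pair is \emph{good} if it is positive and has an anchor.

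A wall is \emph{critical} for $\gamma$ if its root is one of the $\beta_k$. By \eqref{eq:beta},
\begin{equation}\label{eq:h}
h_\CO(\delta(p))=\<\mu-\lambda,\omega_\CO\>+\<p,\beta_\CO\>,
\end{equation}
and the first term on the right is an integer. So for $\CO\not\subseteq J$ the function $h_\CO\circ\delta$ is a constant integer. For $\CO\subseteq J$, it takes integer values exactly on the critical walls with root $\beta_\CO$. In both cases the integer
$$m_\CO=\lfloor h_\CO(\delta(p))\rfloor\qquad(p\in A)$$
depends only on the pair. Let $B(\gamma,A)$ be the set of classes $[b]$ with $\kappa(b)=\kappa(t^\mu)$ and
$$h_\CO(\nu_b)>m_\CO\ \text{ for }\CO\subseteq J,\qquad h_\CO(\nu_b)=m_\CO\ \text{ for }\CO\not\subseteq J.$$
The statement that we prove by induction is the following.

\begin{theorem}\label{thm:pairs}
Let $(\gamma,A)$ be a good pair and $w=w(\gamma,A)$. Then $B(\bG)_w=B(\gamma,A)$. For each $[b]$ in this set,
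\begin{equation}\label{eq:dim}
2\dim X_w(b)=\ell(w)+\ell(c)-\de(b)-\<\nu_b,2\rho\>,
\end{equation}
and $X_w(b)$ is a $\bJ_b(F)$-equivariant iterated fibration over $\bJ_b(F)\times^PX$, where $P$ and $X$ are as in Proposition~\ref{base} and $X$ is of Coxeter type.
\end{theorem}

The definition of $B(\gamma,A)$ does not mention anchors, but each anchor gives a bound on this set.

\begin{lemma}\label{bound}
If $o$ is an anchor of $(\gamma,A)$ and $[b]\in B(\gamma,A)$, then $h_\CO(\nu_b)\ge h_\CO(\delta(o))$ for all $\CO$.
\end{lemma}

\begin{proof}
By Lemma~\ref{newton}(2), applied to $\nu_b$ and $\delta(o)^\diamond$, it is enough to treat $\CO\not\subseteq I(\nu_b)$. If $\CO\not\subseteq J$, both sides equal $m_\CO$. If $\CO\subseteq J$, then $h_\CO(\nu_b)$ is an integer by Lemma~\ref{newton}(1), so $h_\CO(\nu_b)\ge m_\CO+1\ge h_\CO(\delta(o))$.
\end{proof}

\subsection{Crossing one wall}

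\begin{lemma}\label{cross}
Let $(\gamma,A)$ and $(\gamma,A')$ be positive pairs. Suppose that $A$ and $A'$ are adjacent along a wall $H$, with $A'$ above $H$. Put $w=w(\gamma,A)$. Then $w(\gamma,A')=sw\s(s)$ for a simple reflection $s$, and the following hold.
\begin{enumerate}
\item If $H$ is not critical, then $\ell(sw\s(s))=\ell(w)$, and the two pairs have the same integers $m_\CO$.
\item If $H$ has root $\beta_\CO$, then $\ell(sw\s(s))=\ell(w)-2$. Moreover, $(\gamma s_H,A')$ is a positive pair, its Coxeter element has $\s$-support $J-\CO$, and $w(\gamma s_H,A')=sw$. In passing from $(\gamma,A)$ to either $(\gamma,A')$ or $(\gamma s_H,A')$, the integer $m_\CO$ increases by $1$ and the other $m_{\CO'}$ do not change.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=z\fa$ and $A'=zs\fa$, so that $s_H=zsz^{-1}$. Then $(zs)^{-1}\gamma(zs)=sw\s(s)\s$ and $(zs)^{-1}\gamma s_H(zs)=sw\s$. By positivity and the additivity of $D$,
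$$\ell(sw\s(s))-\ell(w)=D(A',\gamma A')-D(A,\gamma A)=D(\gamma A,\gamma A')-1.$$
Here $D(\gamma A,\gamma A')$ is $-1$ if $H$ is critical and $1$ otherwise. This gives the lengths. The integers attached to $(\gamma,A')$ are read off from \eqref{eq:h}.

Let $H$ have root $\beta_\CO=\beta_k$. The linear part of $\gamma s_H$ is $\s cs_{\beta_k}$, so $(\gamma s_H,A')$ is a pair with $\s$-support $J-\CO$. It is positive because $A'\preceq\gamma A'\preceq\gamma A=\gamma s_HA'$. To find its integers, take $p\in\bar A\cap\bar A'$ lying on no wall other than $H$. The maps $\gamma$ and $\gamma s_H$ have the same displacement at $p$. The number $h_{\CO'}(\delta(p))$ equals $m_\CO+1$ if $\CO'=\CO$, equals $m_{\CO'}$ if $\CO'\not\subseteq J$, and lies strictly between $m_{\CO'}$ and $m_{\CO'}+1$ if $\CO'\subseteq J-\CO$. The claim follows from \eqref{eq:h} for $\gamma s_H$.
\end{proof}

We call good pairs $(\gamma,A)$ and $(\gamma,B)$ \emph{equivalent} if $A$ and $B$ are joined by a gallery that crosses no critical wall and whose alcoves all form good pairs with $\gamma$. By Lemma~\ref{cross}(1) and Proposition~\ref{DL}(1), equivalent pairs give elements of the same length, the same set $B(\gamma,A)$, and the same varieties up to $\cong$.

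\section{Moving the anchor}\label{sec:move}

\subsection{A small move}

\begin{lemma}\label{ray}
Let $(\gamma,A)$ be a good pair with anchor $o$, and let $d\in V$ satisfy
\begin{equation}\label{eq:adm}
\<d,\alpha_j\>\le0\le\<gd,\alpha_j\>\qquad\text{for all }j\in I(\delta(o)).
\end{equation}
Then there is a gallery $A=A_0,A_1,\dots,A_r$, with $r\ge 0$, such that
\begin{enumerate}
\item each $(\gamma,A_i)$ is a good pair with anchor $o$;
\item a wall with root $\alpha$ is crossed upwards only if $\<d,\alpha\> >0$, and downwards only if $\<d,\alpha\><0$;
\item $o+\epsilon d$ is an anchor of $(\gamma,A_r)$ for all small $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walls through $o$ cut $V$ into open cones. Each cone contains exactly one alcove having $o$ in its closure. Choose $e$ with $o+e\in A$, general enough that the ray $o+e+td$, $t\ge0$, meets these walls one at a time. Let $A_0,\dots,A_r$ be the alcoves of the successive cones met by the ray. Then (2) holds. The closure of the last cone contains $o+\BR_{\ge0}d$, so $o+\epsilon d\in\bar A_r$ for small $\epsilon$. The vector $\delta(o+\epsilon d)=\delta(o)+\epsilon(gd-d)$ is dominant for small $\epsilon$ by \eqref{eq:adm}. This proves (3).

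For (1), suppose that a wall with root $\alpha$ has $A_i$ above it and $\gamma A_i$ below it. By \S\ref{sec:alcove}(a) it contains $o$ and $\gamma(o)$. Hence $\alpha$ is a sum of simple roots indexed by $I(\delta(o))$, and for some $t\ge0$ we have
$$\<e+td,\alpha\> >0>\<ge+t\,gd,\alpha\>.$$
By \eqref{eq:adm} this implies $\<e,\alpha\> >0>\<ge,\alpha\>$. So the same wall has $A$ above it and $\gamma A$ below it. This contradicts $A\preceq\gamma A$.
\end{proof}

\subsection{The smallest displacement}

\begin{proposition}\label{descent}
Every good pair is equivalent to a good pair $(\gamma,A)$ having an anchor $o$ such that $\delta(o)$ is $\s$-invariant and one of the following holds.
\begin{enumerate}
\item[(R)] There is a good pair $(\gamma,A')$, also with anchor $o$, such that $A$ and $A'$ are adjacent along a wall $H$, the alcove $A'$ is above $H$, and the root of $H$ is $\beta_k$ for some $k\notin I(\delta(o))$.
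\item[(E)] We have $J\subseteq I(\delta(o))$, and every wall through $o$ contains $o+\BR\delta(o)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta$ be the set of displacements of the anchors of all pairs $(\gamma,B)$ in the given equivalence class. We first check that $\Delta$ is compact. If $B=z\fa$ and $\bar z\in W$ is the linear part of $z$, then
$$\delta(zp)=\bar z\bigl(w(\gamma,B)\s(p)-p\bigr)\qquad(p\in\bar\fa).$$
The elements $w(\gamma,B)$ lie in $W_at^\mu$ and have the same length, so there are finitely many of them. Thus only finitely many compact sets $\delta(\bar B)$ occur, and $\Delta$ is the intersection of their union with the closed dominant chamber.

Choose $v\in\Delta$ with $\<v,\rho\>$ minimal and, subject to this, with $\sum_{j\in\BS}a_j^2$ minimal, where $a_j=\<v,\alpha_j\>\ge0$. Let $(\gamma,A)$ be a pair in the class with an anchor $o$ such that $\delta(o)=v$.

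We claim that $v$ is $\s$-invariant. If not, some orbit contains at least two indices $j$ with $a_j\ne a_{\s(j)}$, and we can choose such a $j$ outside $\{1,\dots,n\}$. Put $d=\omega_j^\vee$ if $a_j>a_{\s(j)}$, and $d=-\omega_j^\vee$ if $a_j<a_{\s(j)}$. In the first case $j\notin I(v)$, and in the second $\s(j)\notin I(v)$. So \eqref{eq:adm} holds by \S\ref{sec:cox}(a). All $\beta_k$ vanish on $d$, so the gallery of Lemma~\ref{ray} crosses no critical wall. Hence $v+\epsilon(gd-d)\in\Delta$ for small $\epsilon>0$. This change moves $a_j$ and $a_{\s(j)}$ towards each other by $\epsilon$, and it preserves the other $a_i$ and $\<v,\rho\>$. It therefore contradicts the choice of $v$.

Suppose that $a_k>0$ for some $k\in\{1,\dots,n\}$. Then $k,\s(k)\notin I(v)$, so $d=d_k$ satisfies \eqref{eq:adm} by \S\ref{sec:cox}(b). Since $\<gd-d,\rho\>=-1$, the vector $v+\epsilon(gd-d)$ is not in $\Delta$. So the gallery of Lemma~\ref{ray} crosses a critical wall. By Lemma~\ref{ray}(2) and \S\ref{sec:cox}(b), such a wall has root $\beta_k$ and is crossed upwards. The two alcoves at the first such crossing satisfy (R).

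Otherwise $J\subseteq I(v)$, and so $gv=v$. Then $d=v$ satisfies \eqref{eq:adm}, and all $\beta_k$ vanish on it. Lemma~\ref{ray} gives an equivalent pair with anchor $o+\epsilon v$, whose displacement is again $v$. For small $\epsilon>0$, a wall through $o+\epsilon v$ also passes through $o$, and hence contains $o+\BR v$. So (E) holds.
\end{proof}

\section{The end points}\label{sec:end}

\begin{proposition}\label{end}
Let $(\gamma,A)$ be a good pair with an anchor $o$ such that $\nu=\delta(o)$ is $\s$-invariant and \textup{(E)} holds. Then Theorem~\ref{thm:pairs} holds for $(\gamma,A)$. More precisely, $B(\gamma,A)$ consists of a single class $[b]$, with $\nu_b=\nu$, and $X_{w(\gamma,A)}(b)\cong\bJ_b(F)\times^PX$.
\end{proposition}

The proof occupies this section. Write $A=z\fa$ and $w=w(\gamma,A)$.

\subsection{The straight part}
Since $g\nu=\nu$, the map $\gamma$ acts on $L=o+\BR\nu$ as the translation by $\nu$. Let $\CH$ be the set of walls through $o$. By (E), these are the walls containing $L$, so $\gamma$ permutes them. Let $W_o$ be the finite group generated by the reflections in these walls, and let $C$ be the chamber of $\CH$ containing $A$. The walls of $C$ are the walls of $A$ through $o$, and we take the reflections in them as the simple reflections of $W_o$. Write
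$$\gamma=u\xi,\qquad\text{with } u\in W_o\text{ and }\xi C=C.$$
Then $\xi$ permutes the simple reflections of $W_o$. Let $K$ be the smallest $\xi$-stable set of simple reflections with $u\in W_K$. Define $\tau\in W_at^\mu$ by $\tau\s=z^{-1}\xi z$, and put $b=\dot\tau$.

The map $\xi$ also translates $L$ by $\nu$. So some power $\xi^N$, with $N\ge1$, acts on $V$ as the translation by $N\nu$, and $\nu_b=\nu$. We claim that $\xi^iA\preceq\xi^{i+1}A$ for all $i$. By \S\ref{sec:alcove}(a), a wall violating this contains $o+i\nu$ and $o+(i+1)\nu$, so it belongs to $\CH$. This is impossible, as both alcoves lie in $C$. Therefore
$$N\ell(\tau)=\sum_{i=0}^{N-1}D(\xi^iA,\xi^{i+1}A)=D(A,A+N\nu)=N\<\nu,2\rho\>,$$
and $\tau$ is $\s$-straight.

Conjugation by $z^{-1}$ identifies $K$ with an $\Ad(\tau)\circ\s$-stable subset of $\tilde\BS$, and $w=(z^{-1}uz)\tau$. Since $\xi A\subseteq C$, the element $\tau$ has minimal length in $(z^{-1}W_Kz)\tau$. So Proposition~\ref{base} applies. It gives $B(\bG)_w=\{[b]\}$ and $X_w(b)\cong\bJ_b(F)\times^PX$, with
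\begin{equation}\label{eq:u}
\dim X_w(b)=\ell(u)=\ell(w)-\<\nu,2\rho\>.
\end{equation}

\subsection{Counting walls}
Let $r$ be the number of critical walls in $\CH$, and let $r_+$ be the number of those that have $A$ above them. We claim that
\begin{equation}\label{eq:chain}
r\ \le\ \fix(\xi)-\fix(\gamma)\ \le\ \sharp(K/\<\xi\>)\ \le\ \ell(u)\ =\ r-2r_+.
\end{equation}

For the first inequality, multiply $\gamma$ on the right by the reflections in the $r$ critical walls of $\CH$, in decreasing order of the indices of their roots $\beta_k$. This deletes $r$ letters from $c$. By \S\ref{sec:cox}(c), the product $\gamma'\in W_o\xi$ satisfies $\fix(\gamma')=\fix(\gamma)+r$. It remains to see that $\fix(\gamma')\le\fix(\xi)$. For this we pass to linear parts. The cone $\bar C-o$ is $\xi$-stable and meets each $W_o$-orbit exactly once. If $\gamma'$ fixes a vector, then $\xi$ preserves its $W_o$-orbit, and so fixes the point of that orbit in $\bar C-o$. Thus the fixed space of $\gamma'$ is covered by finitely many $W_o$-translates of the fixed space of $\xi$.

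For the second inequality, consider the roots of the reflections in $K$, with signs chosen so that they are positive on $C-o$. They are permuted by $\xi$. On the fixed space of the linear part of $\xi$, they therefore give at most $\sharp(K/\<\xi\>)$ different linear forms. The common kernel of these forms is fixed by $g$.

The third inequality holds because a reduced word for $u$ meets every $\xi$-orbit of $K$.

Finally, $\ell(u)$ is the number of walls in $\CH$ separating $C$ from $uC=\gamma C$, that is, separating $A$ from $\gamma A$. Since $A\preceq\gamma A$ and $\gamma$ permutes $\CH$,
$$\ell(u)=\sharp\{H\in\CH;\ \gamma A\text{ is above }\gamma H\}-\sharp\{H\in\CH;\ A\text{ is above }H\}.$$
A non-critical wall contributes $0$ to this difference. A critical wall contributes $1$ if $A$ is below it and $-1$ if $A$ is above it. This proves \eqref{eq:chain}.

\subsection{Consequences}
It follows that $r_+=0$ and that equality holds throughout \eqref{eq:chain}.

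The equality $\ell(u)=\sharp(K/\<\xi\>)$ says that $X$ is of Coxeter type.

By \eqref{eq:def} and \S\ref{sec:cox}(c), the equality $\ell(u)=\fix(\xi)-\fix(\gamma)$ reads $\ell(u)=\ell(c)-\de(b)$. Adding this to \eqref{eq:u} gives \eqref{eq:dim}.

Since $o\in\bar A$, we have $h_\CO(\nu)=m_\CO$ for $\CO\not\subseteq J$ and $m_\CO\le h_\CO(\nu)\le m_\CO+1$ for $\CO\subseteq J$. In the latter case, $h_\CO(\nu)=m_\CO$ would give a critical wall through $o$ with $A$ above it. As $r_+=0$, we conclude that $[b]\in B(\gamma,A)$.

Conversely, let $[b']\in B(\gamma,A)$. Then $\nu_{b'}\le\nu$ by Lemma~\ref{bound}. If $\CO\not\subseteq I(\nu)$, then $\CO\not\subseteq J$, so $h_\CO(\nu)=m_\CO=h_\CO(\nu_{b'})$. Hence $\nu\le\nu_{b'}$ by Lemma~\ref{newton}(2), and $[b']=[b]$. This proves Proposition~\ref{end}.\qed

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}\label{sec:ind}
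We use induction on $\ell(w)$. The statement depends only on the equivalence class of the pair. By Propositions~\ref{descent} and~\ref{end}, we may therefore assume that (R) holds. Let $\CO$ be the orbit of $k$.

The anchor $o$ lies in $\bar A\cap\bar A'\subseteq H$, so $\gamma s_H(o)=\gamma(o)$. By Lemma~\ref{cross}(2), both $(\gamma s_H,A')$ and $(\gamma,A')$ are good pairs. Their elements are $sw$ and $sw\s(s)$, of lengths $\ell(w)-1$ and $\ell(w)-2$. The induction hypothesis and the last assertion of Lemma~\ref{cross}(2) give
\begin{align*}
B(\bG)_{sw}&=B(\gamma s_H,A')=\{[b]\in B(\gamma,A);\ h_\CO(\nu_b)=m_\CO+1\},\\
B(\bG)_{sw\s(s)}&=B(\gamma,A')=\{[b]\in B(\gamma,A);\ h_\CO(\nu_b)>m_\CO+1\}.
\end{align*}
These two sets are disjoint. Their union is $B(\gamma,A)$ by Lemma~\ref{bound}, because $h_\CO(\delta(o))=m_\CO+1$.

Now Proposition~\ref{DL}(2) shows that $B(\bG)_w=B(\gamma,A)$, and that for $[b]$ in this set exactly one of the two pieces is nonempty. So the whole of $X_w(b)$ is either an equivariant $\BG_m$-bundle over $X_{sw}(b)$ or an equivariant $\BA^1$-bundle over $X_{sw\s(s)}(b)$. In both cases, passing to the base lowers the dimension by $1$ and lowers $\ell(w)+\ell(c)$ by $2$. The remaining assertions follow from the induction hypothesis.\qed

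\subsection{Proof of Theorem~\ref{main}}
Write $w=xt^\mu y$ with $t^\mu y\fa$ in the dominant chamber. Put
$$c=\eta_\s(w),\qquad\gamma=x^{-1}w\s x=t^\mu\s c,\qquad A=x^{-1}\fa.$$
Then $w=w(\gamma,A)$. Consider a wall $\<\cdot,\alpha\>=k$. If $k\ge1$, then $A$ is below it. If $k\le0$, then $\gamma A=t^\mu y\fa$ is above it. So the pair is positive. The origin is an anchor, since $\delta(0)=\mu$. Hence Theorem~\ref{thm:pairs} applies.

Part (1) is formula \eqref{eq:dim}.

For part (3), note that $\bJ_b(F)\times^PX$ is a disjoint union of copies of $X$ indexed by $\bJ_b(F)/P$. Let $Y\subseteq X_w(b)$ be the preimage of the copy at the trivial coset. It is an iterated fibration over $X$, and $X_w(b)\cong\bJ_b(F)\times^PY$ by equivariance.

For part (2), Lemma~\ref{bound} with $o=0$ shows that $B(\gamma,A)\subseteq B(\bG,\mu)$. By \eqref{eq:h}, we have $m_\CO=0$ for $\CO\not\subseteq J(w)$ and $m_\CO\in\{-1,0\}$ for $\CO\subseteq J(w)$. Let $J_1$ be the union of the orbits $\CO\subseteq J(w)$ with $m_\CO=0$. Then
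$$B(\bG)_w=B(\gamma,A)=\{[b]\in B(\bG,\mu);\ J_1\subseteq J(b)\subseteq J(w)\}.$$
For $[b]\in B(\bG)_w$ we have $\nu_b\le\nu_{b_w}$, and hence $J_1\subseteq J_0(w)\subseteq J(b)$. So the displayed formula remains true with $J_0(w)$ in place of $J_1$.

It remains to check that $\mu$ is non-central on each $\s$-orbit $J'$ of connected components of $J(b)$. Suppose that it is central on $J'$. Let $v\neq0$ be the part of $\mu^\diamond-\nu_b$ supported on $J'$. Then $(v,v)=(\mu^\diamond-\nu_b,v)=-(\nu_b,v)\le0$, a contradiction. This completes the proof.\qed

\subsection{The number of fibers}
The induction also yields the fiber counts, first obtained in \cite[\S7]{HNY}.

\begin{proposition}
In Theorem~\ref{main}(3), the numbers of $\BG_m$-bundles and of $\BA^1$-bundles in the fibration constructed above are, respectively,
$$\sharp\bigl((J(w)-I(\nu_b))/\<\s\>\bigr)\qquad\text{and}\qquad\sum_\CO\lceil h_\CO(\nu_b)\rceil-\sharp(J_0(w)/\<\s\>).$$
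\end{proposition}

\begin{proof}
For a good pair and $[b]\in B(\gamma,A)$, put
$$N_1=\sharp\bigl((J-I(\nu_b))/\<\s\>\bigr),\qquad N_2=\sum_{\CO\subseteq J}\bigl(\lceil h_\CO(\nu_b)\rceil-m_\CO-1\bigr).$$
The terms of $N_2$ are nonnegative. Both numbers vanish in case (E), by \S\ref{sec:end}. An $\BA^1$-step in \S\ref{sec:ind} preserves $N_1$ and lowers $N_2$ by $1$. A $\BG_m$-step removes a zero term from $N_2$. In such a step, $\delta(o)-\nu_b$ is a nonnegative combination of simple coroots outside $\CO$, by Lemma~\ref{bound}. So $\<\nu_b,\alpha_k\>\ge\<\delta(o),\alpha_k\> >0$, and $N_1$ drops by $1$. Thus $N_1$ and $N_2$ count the two kinds of steps.

For the pair attached to $w$ we have $\sum_{\CO\subseteq J(w)}(m_\CO+1)=\sharp(J_1/\<\s\>)$, so we need only show that $J_1=J_0(w)$. The class $[b']$ reached by taking only $\BG_m$-steps has $N_2=0$, which means that $J(b')=J_1$. Hence $J_1\subseteq J_0(w)\subseteq J(b')=J_1$.
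\end{proof}

\begin{thebibliography}{HNY}

\bibitem[Ch]{Chai} C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. 122 (2000), 967--990.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[GH]{GH} U. G\"ortz and X. He, \emph{Dimensions of affine Deligne--Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010), 1009--1028.

\bibitem[He]{He14} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014), 367--404.

\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014), 1903--1927.

\bibitem[HNY]{HNY} X. He, S. Nie and Q. Yu, \emph{Affine Deligne--Lusztig varieties with finite Coxeter parts}, Algebra Number Theory 18 (2024), no.~9; arXiv:2208.14058.

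\bibitem[HZZ]{HZZ} X. He, R. Zhou and Y. Zhu, \emph{Stabilizers of irreducible components of affine Deligne--Lusztig varieties}, arXiv:2109.02594.

\bibitem[Ko85]{Ko85} R. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985), 201--220.

\bibitem[Ko97]{Ko97} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. 109 (1997), 255--339.

\bibitem[Ko06]{Ko06} R. Kottwitz, \emph{Dimensions of Newton strata in the adjoint quotient of reductive groups}, Pure Appl. Math. Q. 2 (2006), 817--836.

\bibitem[Lim]{Lim} D. G. Lim, \emph{Hodge--Newton indecomposability and a combinatorial identity}, arXiv:2302.13260.

\bibitem[Lu]{Lu80} G. Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980), 121--164.

\bibitem[MV]{MV} E. Mili\'cevi\'c and E. Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori-double cosets}, Forum Math. Sigma 8 (2020), e50.

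\bibitem[Nie]{Nie} S. Nie, \emph{Steinberg's cross-section of Newton strata}, arXiv:2307.12521.

\bibitem[NSY]{NSY} S. Nie, F. Schremmer and Q. Yu, \emph{Lifting Deligne--Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.

\bibitem[Ra]{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005), 271--318.

\bibitem[Sch]{Sch} F. Schremmer, \emph{Generic Newton points and cordial elements}, arXiv:2205.02039.

\bibitem[SSY]{SSY} F. Schremmer, R. Shimada and Q. Yu, \emph{Affine Deligne--Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.

\bibitem[Ti]{Tits} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
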